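\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,xcolor,booktabs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\dbl}[1]{\widetilde{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\Sq}{\mathsf{S}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\nw}{neg}

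\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title[Saturation for isotropic Grassmannians]{Saturation and edge labeled tableaux for isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a structure coefficient of the equivariant quantum cohomology of the Lagrangian Grassmannian is nonzero exactly when the coefficient of an ordinary Grassmannian indexed by the doubled shapes is nonzero, and we make the same comparison for the maximal orthogonal Grassmannian.
This gives a saturation theorem, an eigenvalue criterion, and a polynomial time nonvanishing test for products of (factorial) Schur $P$- and $Q$-functions.
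We also disprove the Robichaux--Yadav--Yong conjecture on shifted edge labeled tableaux.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The cohomology ring of the Grassmannian $\Gr(k,n)$ has a basis of Schubert classes, which multiply like the Schur functions: $s_{\lambda} s_{\mu} = \sum_{\nu} c_{\lambda\mu}^{\nu} s_{\nu}$.
The Littlewood--Richardson coefficient $c_{\lambda\mu}^{\nu}$ counts the points in an intersection of three general Schubert varieties, and the first thing to ask about such an intersection is whether it is empty.
Klyachko~\cite{Kly98} and Knutson--Tao~\cite{KT99} showed that $c_{\lambda\mu}^{\nu} \neq 0$ exactly when $\lambda, \mu, \nu$ are the spectra of Hermitian matrices $A$, $B$, $A+B$.
The key step is the saturation theorem, which says that nonvanishing is unaffected by stretching the three partitions by a common factor.
Other proofs come from the work of Schofield on quivers~\cite{Sch92,DW00} and from Belkale's study of tangent spaces~\cite{Bel06}.

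This picture survives both standard deformations of the cohomology ring.
In quantum cohomology, sums of Hermitian matrices are replaced by products of unitary matrices~\cite{AW98,Bel08}.
In torus equivariant cohomology, the structure coefficients are computed by the edge labeled tableaux of Thomas and Yong~\cite{TY18}.
With these tableaux, Anderson, Richmond, and Yong~\cite{ARY13} proved a saturation theorem and an eigenvalue criterion, and Adve, Robichaux, and Yong~\cite{ARY19} showed that nonvanishing can be decided in polynomial time.
Gunna and Scrimshaw~\cite{GS22} gave a lattice model and a crystal for edge labeled tableaux, citing as motivation both this saturation theorem and the prospect of an isotropic version of the theory.
That prospect is our subject.

For the Lagrangian Grassmannian $\LG(n,2n)$ and the maximal orthogonal Grassmannian, the role of $s_{\lambda}$ is played by Schur's $Q$- and $P$-functions~\cite{Pra91}, which are indexed by strict partitions.
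The coefficients in $P_{\lambda} P_{\mu} = \sum_{\nu} f_{\lambda\mu}^{\nu} P_{\nu}$ have tableau rules~\cite{Wor84,Sag87,Ste89}, but they are not saturated: $f_{21,21}^{321} = 0$ while $f_{42,42}^{642} > 0$.
Purbhoo and Sottile~\cite{PS08} characterized their nonvanishing by a recursively defined list of inequalities, and Pak and Robichaux~\cite{PR25} gave a randomized test.
Robichaux, Yadav, and Yong~\cite{RYY19} survey the problem of carrying the type $A$ theory over to these spaces, and they propose shifted edge labeled tableaux as the tool for doing so.

We show that the stretching should be applied to a different shape.
The double $\dbl{\lambda}$ of a strict partition $\lambda$ is the ordinary partition obtained by gluing the shifted diagram of $\lambda$ to its transpose.
The simplest case of our main result (Theorem~\ref{thm:doubling}) is
\begin{equation}
\label{eq:intro}
f_{\lambda\mu}^{\nu} \neq 0 \qquad \Longleftrightarrow \qquad c_{\dbl{\lambda}\dbl{\mu}}^{\dbl{\nu}} \neq 0.
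\end{equation}
In general, we prove that $q^d \sigma_{\nu}$ occurs in $\sigma_{\lambda} \star \sigma_{\mu}$ in the equivariant quantum cohomology of $\LG(n,2n)$ if and only if $q^d \sigma_{\dbl{\nu}}$ occurs in $\sigma_{\dbl{\lambda}} \star \sigma_{\dbl{\mu}}$ in that of $\Gr(n,2n+2)$.
A third equivalent condition comes from $\OG(n+2,2n+4)$.
Saturation, the Hermitian eigenvalue criterion, and a deterministic polynomial time test then follow for factorial Schur $Q$-functions (Corollary~\ref{cor:saturation}).
For the Gromov--Witten invariants of $\LG(n,2n)$, we obtain a unitary eigenvalue criterion (Corollary~\ref{cor:unitary}).

The forward implication in~\eqref{eq:intro} is known.
Belkale and Kumar~\cite{BK06} construct an invariant of the Levi subgroup from a nonzero product, and here the space of such invariants has dimension $c_{\dbl{\lambda}\dbl{\mu}}^{\dbl{\nu}}$.
It also follows from Purbhoo's work on symmetric tableaux~\cite{Pur11}.
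To our knowledge, the converse is new, as are the equivariant and quantum statements.

Our proof begins, as in~\cite{Sch92,Bel06,Bel08,PS08}, with a general tangent vector to a nontransverse intersection.
In type $A$, this vector lies in a tensor product of two independent general objects, and the known arguments shrink one factor at a time.
In the isotropic case it lies in a symmetric square, so the two factors coincide.
We replace the induction by a single extremal choice, the largest subbundle on which there are no obstructions.
This gives an exact formula (Theorem~\ref{thm:square}), which shows that the tangent space to the doubled intersection has exactly twice the dimension of the original one.

Finally, we examine the proposal of~\cite{RYY19}.
It is conjectured there that jeu de taquin on shifted edge labeled tableaux computes the structure coefficients of the Anderson--Fulton ring, a one parameter specialization of the equivariant cohomology of $\LG(n,2n)$.
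Some cases were proved in~\cite{RYY19,Rob21}.
We show that the conjecture is false (Theorem~\ref{thm:false}).

The rest of the paper is arranged in four sections.
Section~\ref{sec:background} fixes notation for shapes and Schubert classes.
In Section~\ref{sec:bundles}, we count sections of squares of general filtered bundles on $\PP^1$.
In Section~\ref{sec:nonvanishing}, we deduce the main theorem and its consequences.
Section~\ref{sec:tableaux} treats shifted edge labeled tableaux and does not depend on Sections~\ref{sec:bundles} and~\ref{sec:nonvanishing}.

\section{Shapes and Schubert classes}
\label{sec:background}

We collect the combinatorial and geometric background. All varieties are over $\CC$.

\subsection{Doubled shapes}

Fix $n \geq 1$ and let $\rho_n = (n, n-1, \dotsc, 1)$.
A \defn{strict partition} $\lambda = (\lambda_1 > \cdots > \lambda_{\ell} > 0)$ is identified with its \defn{shifted diagram} $\{(a,b) \mid a \leq b < a + \lambda_a\}$, where $\lambda_a = 0$ for $a > \ell$.
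Its \defn{double} is the partition with Frobenius coordinates
\[
\dbl{\lambda} = (\lambda_1, \dotsc, \lambda_{\ell} \mid \lambda_1 - 1, \dotsc, \lambda_{\ell} - 1).
\]
If $\lambda \subseteq \rho_n$, then $\dbl{\lambda}$ fits in an $n \times (n+1)$ rectangle.
We write $\lambda^{>d} = (\lambda_{d+1}, \lambda_{d+2}, \ldots)$.
Its double is obtained from $\dbl{\lambda}$ by removing the first $d$ rows and the first $d$ columns.

For $\lambda \subseteq \rho_n$, negate the parts of $\lambda$ in the list $1, \dotsc, n$ and sort increasingly to get a sequence $w(\lambda)$.
For $\kappa \subseteq \rho_{n+1}$, do the same with the list $0, 1, \dotsc, n+1$ to get $w'(\kappa)$.

\begin{lemma}
\label{lemma:weights}
Let $\lambda \subseteq \rho_n$ and $\kappa \subseteq \rho_{n+1}$. None of the following sums is zero, and
\begin{enumerate}[{\rm(i)}]
\item for $a \leq b$, we have $w_a(\lambda) + w_b(\lambda) < 0$ if and only if $b < a + \lambda_a$;
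\item for all $a, b$, we have $w_a(\lambda) + w'_b(\lambda) < 0$ if and only if $b \leq \dbl{\lambda}_a$;
\item for $a < b$, we have $w'_a(\kappa) + w'_b(\kappa) < 0$ if and only if $b \leq a + \kappa_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each absolute value occurs with only one sign, so the sums are nonzero.
For $a \leq \ell$, we have $w_a(\lambda) = w'_a(\lambda) = -\lambda_a$.
The interval $[-\lambda_a, \lambda_a)$ contains $\lambda_a$ entries of $w(\lambda)$ and $\lambda_a + 1$ entries of $w'(\lambda)$.
Sums with $a, b > \ell$ are positive.
This gives (i) and (ii), and (iii) is the same count.
\end{proof}

\begin{ex}
For $n = 4$ and $\lambda = (4,2)$, we have $w(\lambda) = (-4,-2,1,3)$ and $w'(\lambda) = (-4,-2,0,1,3,5)$.
The negative sums form the diagram of $\dbl{\lambda} = (5,4,2,1)$.
\end{ex}

\subsection{Structure coefficients}

Let $X = G/P$ be one of
\[
\LG = \LG(n,2n), \qquad \Gr = \Gr(n,2n+2), \qquad \OG = \OG(n+2,2n+4),
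\]
where the last is one component of the variety of maximal isotropic subspaces.
Let $B, B^- \subset G$ be opposite Borel subgroups with common torus $T$.
The Schubert varieties are indexed by shapes $u$ inside $\rho_n$, the $n \times (n+2)$ rectangle, and $\rho_{n+1}$, respectively.
We write $X^u$ for the $B^-$-stable one of codimension $\abs{u}$, with class $\sigma_u$, and $X_u$ for the $B$-stable one of dimension $\abs{u}$.
The latter is a translate of the Schubert variety $X^{u^{\vee}}$ of the complementary shape.

Let $\overline{M}$ be the space of $3$-pointed genus zero stable maps to $X$ of degree $e$.
It is irreducible~\cite{KP01}, and maps from $\PP^1$ with three fixed marked points $p_1, p_2, p_3$ form a dense open subset.
The coefficient of $q^e \sigma_z$ in the \defn{equivariant quantum product} $\sigma_u \star \sigma_v$ is the equivariant integral (see~\cite{Mih06})
\[
N_{uv}^{z,e}(X) = \int_{\overline{M}} \ev_1^*[X^u] \cdot \ev_2^*[X^v] \cdot \ev_3^*[X_z] \ \in H_T^{\bullet}(\mathrm{pt}).
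\]
When this polynomial has degree zero, it is a Gromov--Witten invariant.
When $e = 0$, it is a structure coefficient of the factorial Schur functions for $\Gr$ and of the factorial Schur $Q$-functions for $\LG$~\cite{Ike07}.

We use two standard facts about these spaces.

\begin{enumerate}[(G1)]
\item
(Tangent spaces; see, \textit{e.g.},~\cite{Bel06,PS08}.)
The tangent space at $V \in X$ consists of the symmetric forms on $V$, the bilinear forms on $V \times K$ with $K = (\CC^{2n+2}/V)^*$, and the alternating forms on $V$, respectively.
If $V$ lies in the open cell of $X^u$, then the reference flag induces complete flags $V_{\bullet}$ and $K_{\bullet}$.
The tangent space to $X^u$ consists of the forms that vanish on
\[
V_a \times V_b \ \ (a \leq b < a + u_a), \qquad V_a \times K_b \ \ (b \leq u_a), \qquad V_a \times V_b \ \ (a < b \leq a + u_a),
\]
respectively.
\item
(Curve neighborhoods~\cite{BKT03,BM15}.)
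The union of the stable curves of degree $e$ that meet $X_z$ is a Schubert variety $X_{z(e)}$.
It meets $X^u$ if and only if $z$ contains the shape obtained from $u$ by removing the first $e$ rows, the first $e$ rows and $e$ columns, and the first $2e$ rows, respectively.
\end{enumerate}

\section{Filtered bundles}
\label{sec:bundles}

In this section we prove the dimension formula behind the main theorem.
We first set up the cohomology of a filtered bundle, then record two consequences of general position, and then make the extremal choice.

\subsection{Conventions}

A \defn{filtered bundle} is a vector bundle $E$ on $\PP^1$ together with a finite decreasing filtration $(F_i^k)_{k \in \ZZ}$ of the fiber $E_{p_i}$ for $i = 1,2,3$.
Its \defn{weights} at $p_i$ are the integers $k$, each repeated $\dim F_i^k / F_i^{k+1}$ times.
Let $\nw E$ be the total number of negative weights at the three points.
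Subbundles, quotients, duals, tensor products, and symmetric and exterior squares carry the induced filtrations.
A \defn{morphism} is a map of bundles that preserves the filtrations.
The subbundle \defn{generated} by a subsheaf is the smallest subbundle containing it.

Let $E^{\circ} \subseteq E$ be the sheaf of sections whose value at each $p_i$ lies in $F_i^0$, and put $\mcH^j(E) = H^j(\PP^1, E^{\circ})$.
We have an exact sequence
\begin{equation}
\label{eq:basic}
0 \to \mcH^0(E) \to H^0(E) \to \bigoplus_i E_{p_i} / F_i^0 \to \mcH^1(E) \to H^1(E) \to 0.
\end{equation}
Write $h(E) = \dim \mcH^0(E)$ and
\[
\chi(E) = h(E) - \dim \mcH^1(E) = \rk E + \deg E - \nw E.
\]
The elements of $\mcH^0(E \otimes E')$ are the morphisms $E^* \to E'$.
A subbundle $W \subseteq E$ gives an exact sequence $0 \to W^{\circ} \to E^{\circ} \to (E/W)^{\circ} \to 0$, and hence a long exact sequence in $\mcH^{\bullet}$.
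Since torsion sheaves have no $H^1$ and there is no $H^2$ on a curve,
\begin{equation}
\label{eq:onto}
\text{a generically surjective morphism } E \to E' \text{ induces a surjection } \mcH^1(E) \to \mcH^1(E').
\end{equation}

From now on, $(\Sq, \epsilon)$ denotes either $(\Sym^2, +1)$ or $(\Lambda^2, -1)$.
For a subbundle $W \subseteq U$, let $W \cdot U \subseteq \Sq U$ be the image of $W \otimes U$.
A filtration and a chain of subspaces can always be split by a common basis.
Thus for $W \subseteq W_1 \subseteq U$, the natural maps
\begin{equation}
\label{eq:graded}
(W \cdot U) / \Sq W \cong W \otimes U/W,
\qquad\qquad
(W_1 \cdot U) / (W \cdot U) \cong (W_1/W) \cdot (U/W)
\end{equation}
are isomorphisms of filtered bundles.
Comparing ranks, degrees, and weights gives
\[
\chi(\Sym^2 W) + \chi(\Lambda^2 W) = \chi(W \otimes W),
\qquad
\chi(\Sym^2 W) - \chi(\Lambda^2 W) = \chi(W) + \deg W.
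\]
Together with~\eqref{eq:graded}, this yields
\begin{equation}
\label{eq:linear}
\chi(\Sq W) + \chi(W \cdot U) = \chi(W \otimes U) + \epsilon \bigl( \chi(W) + \deg W \bigr).
\end{equation}

We call a filtered bundle $U$ \defn{general} if $H^1(\End U) = 0$ and its filtrations avoid a suitable countable union of proper subvarieties in the variety of all filtrations with the same weights.
The first condition determines the underlying bundle from its rank and degree.
When we speak of two general filtered bundles, we choose their filtrations jointly in this way.

\subsection{Two vanishing lemmas}

The first lemma is Kleiman transversality.
The second is a form of the general rank argument of~\cite{Sch92,Bel06,PS08}.

\begin{lemma}
\label{lemma:kleiman}
If $U$ is general, then $\mcH^1(W^* \otimes U/W) = 0$ for every subbundle $W \subseteq U$.
\end{lemma}

\begin{proof}
Let $E = W^* \otimes U/W$.
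Since $E$ is a quotient of $\End U$, we have $H^1(E) = 0$.
Therefore the subbundles of a given rank $r$ and a given degree form a smooth variety, with tangent space $H^0(E)$ at $W$.
By Kleiman's theorem~\cite{Kle74}, its evaluation map to $\prod_i \Gr(r, U_{p_i})$ is transverse to every product of Schubert cells of general filtrations.
The tangent space to the cell through $W_{p_i}$ is $F_i^0 \subseteq E_{p_i}$.
So the map $H^0(E) \to \bigoplus_i E_{p_i}/F_i^0$ in~\eqref{eq:basic} is onto.
\end{proof}

\begin{lemma}
\label{lemma:support}
Let $U$ and $U'$ be general.
\begin{enumerate}[{\rm(i)}]
\item Let $\varphi \in \mcH^0(\Sq U)$ be general, and let $W$ be generated by the image of $\varphi \colon U^* \to U$. Then $\mcH^1(W \cdot U) = 0$.
\item Let $\varphi \in \mcH^0(U \otimes U')$ be general, and let $W \subseteq U$ and $W' \subseteq U'$ be generated by the images of $\varphi$ and its transpose. Then $\mcH^1(W \otimes U' + U \otimes W') = 0$.
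\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i).
Over a dense open set of filtrations, the spaces $\mcH^0(\Sq U)$ form a vector bundle.
The generic rank of $\varphi$ takes its maximum $r$ on a dense open subset of the total space, and we may assume that our filtrations and $\varphi$ lie in this subset.

The derivative of the action of $\GL(U)$ on $\varphi$ is a morphism
\[
\alpha \colon \End U \to W \cdot U, \qquad \xi \mapsto \xi \varphi.
\]
At a general point of $\PP^1$, the tensors of rank $r$ form one orbit, whose tangent space at $\varphi$ is the fiber of $W \cdot U$.
Thus $\alpha$ is generically surjective, and $\mcH^1(\alpha)$ is onto by~\eqref{eq:onto}.
We show that $\mcH^1(\alpha)$ is also zero.

Since $H^1(\End U) = 0$, every class in $\mcH^1(\End U)$ comes, through~\eqref{eq:basic}, from a triple $\xi_i \in \End(U_{p_i})$.
Move the $i$-th filtration by $\exp(t\xi_i)$, and extend $\varphi$ to a holomorphic family $\varphi_t \in H^0(\Sq U)$ with $\varphi_t(p_i) \in \exp(t\xi_i) F_i^0$.
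Every $\varphi_t$ has rank at most $r$, so the derivative $\dot{\varphi}$ at $t = 0$ is a section of $W \cdot U$.
Differentiating the condition at $p_i$ gives $\dot{\varphi}(p_i) \equiv \xi_i \varphi(p_i) \bmod F_i^0$.
By~\eqref{eq:basic} for $W \cdot U$, the triple $(\xi_i \varphi(p_i))$ therefore has class zero in $\mcH^1(W \cdot U)$.

The proof of (ii) is identical, with $\End U \oplus \End U'$ in place of $\End U$.
The tangent space to the tensors of rank $r$ is now $W \otimes U' + U \otimes W'$.
\end{proof}

\subsection{Sections of squares}

By~\eqref{eq:linear}, the quantity maximized below is linear in the rank, degree, and weights of $W$.
This is what will allow us to compare a square with a tensor product.

\begin{thm}
\label{thm:square}
If $U$ is general, then
\[
2\, h(\Sq U) = \max_{W \subseteq U} \Bigl[ \chi(W \otimes U) + \epsilon \bigl( \chi(W) + \deg W \bigr) \Bigr],
\]
where $W$ runs over all subbundles.
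\end{thm}

\begin{proof}
Both $\Sq W$ and $W \cdot U$ are subbundles of $\Sq U$, so each term on the left side of~\eqref{eq:linear} is at most $h(\Sq U)$.
We find a $W$ for which both terms equal $h(\Sq U)$.

Call $W$ \defn{unobstructed} if $\mcH^1(W \cdot U) = 0$.
The zero subbundle is unobstructed.
If $W$ is generated by two unobstructed subbundles $W_1$ and $W_2$, then $(W_1 \cdot U) \oplus (W_2 \cdot U) \to W \cdot U$ is generically surjective, so $W$ is unobstructed by~\eqref{eq:onto}.
Hence there is an unobstructed subbundle $W$ containing all the others.
By Lemma~\ref{lemma:support}(i), a general element of $\mcH^0(\Sq U)$ lies in the subspace $\mcH^0(\Sq W)$, and so
\[
\mcH^0(\Sq W) = \mcH^0(W \cdot U) = \mcH^0(\Sq U).
\]
It remains to show that $\mcH^1(\Sq W) = 0$.
By the exact sequence
\[
\mcH^0(W \otimes U/W) \to \mcH^1(\Sq W) \to \mcH^1(W \cdot U) = 0,
\]
it suffices to show that every morphism $\psi \colon W^* \to U/W$ is zero.

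Let $W_1/W$ be generated by the image of $\psi$.
Then $\psi$ induces a generically surjective morphism
\[
W^* \otimes U/W \longrightarrow (W_1/W) \cdot (U/W).
\]
The source has no $\mcH^1$ by Lemma~\ref{lemma:kleiman}, so neither does the target.
By~\eqref{eq:graded}, the target is $(W_1 \cdot U)/(W \cdot U)$, so $W_1$ is unobstructed.
Therefore $W_1 = W$ and $\psi = 0$.
\end{proof}

The same argument proves the type $A$ statement.
It is a version of Schofield's theorem~\cite[Thm.~5.4]{Sch92} and underlies~\cite{Bel08}; we include the proof to have it in our conventions.

\begin{prop}
\label{prop:product}
If $U$ and $U'$ are general, then $h(U \otimes U') = \max_{W \subseteq U} \chi(W \otimes U')$.
\end{prop}

\begin{proof}
The inequality $\geq$ is clear.
Let $E(W,W') = W \otimes U' + U \otimes W'$.
As above, there is a largest pair of subbundles $(W,W')$ with $\mcH^1(E(W,W')) = 0$, and Lemma~\ref{lemma:support}(ii) gives $\mcH^0(W \otimes U') = \mcH^0(U \otimes U')$.
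We need $\mcH^1(W \otimes U') = 0$.
Since $E(W,W') / (W \otimes U') = U/W \otimes W'$, it suffices to show that every morphism $\psi \colon W'^* \to U/W$ is zero.
Let $W_1/W$ be generated by its image.
Then $W'^* \otimes U'/W'$ maps generically onto $W_1/W \otimes U'/W' = E(W_1,W')/E(W,W')$.
By Lemma~\ref{lemma:kleiman} and~\eqref{eq:onto}, we get $\mcH^1(E(W_1,W')) = 0$, so $W_1 = W$.
\end{proof}

\begin{cor}
\label{cor:twice}
Let $U$ be general of rank $n$ and degree $d$, with all weights in $[-n,n]$.
Let $U'$ be general of rank $n+2$, and suppose its weights at each point are those of $U$ together with $0$ and one of $\pm(n+1)$.
If $-(n+1)$ is chosen at $j$ points and $\deg U' = d + j - 1$, then
\[
2\, h(\Sym^2 U) = h(U \otimes U') = 2\, h(\Lambda^2 U').
\]
\end{cor}

\begin{proof}
Let $L$ be the filtered line bundle of degree $j-1$ with the chosen weights $\pm(n+1)$.
Then $U'$ has the same rank, degree, and weights as $U \oplus \mathcal{O} \oplus L$, where $\mathcal{O}$ has all weights zero.
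Let $W$ be a subbundle of $U$ or of $U'$.
At each point, all weights of $W \otimes L$ have the sign of the weight of $L$, so
\[
\chi(W \otimes L) = \rk W + \deg W + (j-1) \rk W - j \rk W = \deg W.
\]
Hence $\chi(W \otimes U') = \chi(W \otimes U) + \chi(W) + \deg W$.
Maximizing over $W \subseteq U$ gives the first equality by Theorem~\ref{thm:square} and Proposition~\ref{prop:product}.
Solving for $\chi(W \otimes U)$ and maximizing over $W \subseteq U'$ gives the second.
\end{proof}

\section{Nonvanishing}
\label{sec:nonvanishing}

We now translate Corollary~\ref{cor:twice} into Schubert calculus.

\subsection{A tangent space criterion}

Let $X$ be one of our three spaces and fix $u, v, z, e$.
Consider the tuples $(f, g_1, g_2, g_3)$, where $f \colon \PP^1 \to X$ has degree $e$, each $g_i \in G$, and $f(p_1), f(p_2), f(p_3)$ lie in the open cells of $g_1 X^u$, $g_2 X^v$, $g_3 X_z$.
They form an irreducible variety.
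For a general tuple, let $h_{uv}^{z,e}(X)$ be the dimension of the space of sections of $f^* TX$ that are tangent to these three cells at $p_1, p_2, p_3$.

Without the torus, the following is the usual transversality criterion.
The passage to equivariant coefficients rests on the positivity of multidegrees; see~\cite[App.~B]{ZHYMK26} for a related use of this, and~\cite{CFXY26} for other recent work on equivariant nonvanishing.

\begin{prop}
\label{prop:criterion}
We have $N_{uv}^{z,e}(X) \neq 0$ if and only if $h_{uv}^{z,e}(X) = 0$ and $X_{z(e)}$ meets both $X^u$ and $X^v$.
If $N_{uv}^{z,e}(X)$ has degree zero, then the first condition suffices.
\end{prop}

\begin{proof}
Let $\mcB = G/B^-$ with base point $o$, and let $Z^u = \{(x, gB^-) \mid x \in gX^u\} \subseteq X \times \mcB$.
This is a locally trivial bundle over each factor, with irreducible fibers.
Define
\[
Y = \{ (m, b_1, b_2) \in \overline{M} \times \mcB^2 \mid (\ev_1 m, b_1) \in Z^u,\ (\ev_2 m, b_2) \in Z^v,\ \ev_3 m \in X_z \},
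\]
and let $\pi \colon Y \to \mcB^2$ be the projection.
The map $\ev_3$ is a locally trivial bundle, and its fiber is irreducible because $\overline{M}$ is irreducible and $P$ is connected.
Hence $Y$ is irreducible, and its class is the product of the pullbacks of $[Z^u]$, $[Z^v]$, and $[X_z]$.
The class $[Z^u]$ restricts to $[X^u]$ on $X \times \{o\}$, and integration over $\overline{M}$ commutes with restriction.
Therefore
\[
N_{uv}^{z,e}(X) = (\pi_* [Y]) \rvert_{(o,o)}.
\]

The class $\pi_*[Y]$ is a positive multiple of $[\pi(Y)]$ if $\pi$ is generically finite onto its image, and it is zero otherwise.
At a general point of $Y$, the kernel of $d\pi$ is the space of sections defining $h_{uv}^{z,e}(X)$, where we use the action of $G$ to take $g_3 = 1$.
So $\pi$ is generically finite exactly when $h_{uv}^{z,e}(X) = 0$.
In degree zero we have $\dim Y = \dim \mcB^2$, which proves the last claim.

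The point $(o,o)$ has a $T$-stable neighborhood that is a vector space whose weights are positive roots.
Every nonempty closed $T$-stable subvariety of this space contains the origin and has nonzero multidegree (see~\cite[Ch.~8]{MS05}).
Thus $[\pi(Y)] \rvert_{(o,o)} \neq 0$ if and only if $(o,o) \in \pi(Y)$, that is, some stable map of degree $e$ has its marked points in $X^u$, $X^v$, $X_z$.
In that case $X_{z(e)}$ meets $X^u$ and $X^v$.
Conversely, suppose it meets both.
Then $u, v \subseteq z(e)$, so the $T$-fixed point $x$ indexed by $z(e)$ lies in $X^u \cap X^v$.
Take a stable curve of degree $e$ joining $x$ to $X_z$, and place the first two marked points on a component contracted to $x$.
\end{proof}

\subsection{The doubling theorem}

We can now state the relation between the three spaces.

\begin{thm}[Doubling]
\label{thm:doubling}
Let $\lambda, \mu, \nu \subseteq \rho_n$ be strict partitions and $d \geq 0$.
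Put $\kappa = \nu$ if $d$ is even and $\kappa = (n+1, \nu_1, \nu_2, \ldots)$ if $d$ is odd.
Then
\[
N_{\lambda\mu}^{\nu,d}(\LG) \neq 0
\quad \Longleftrightarrow \quad
N_{\dbl{\lambda}\dbl{\mu}}^{\dbl{\nu},d}(\Gr) \neq 0
\quad \Longleftrightarrow \quad
N_{\lambda\mu}^{\kappa,\lfloor d/2 \rfloor}(\OG) \neq 0.
\]
\end{thm}

\begin{proof}
We compare the two conditions of Proposition~\ref{prop:criterion}.
By (G2), the second condition reads $\lambda^{>d} \subseteq \nu$ and $\mu^{>d} \subseteq \nu$ in all three cases.
Here, for $\OG$ and $d$ odd, we use that $\lambda^{>d-1} \subseteq \kappa$ is equivalent to $\lambda^{>d} \subseteq \nu$.

For the first condition, we identify $f^*TX$.
On $\LG$, let $U$ be the pullback of the dual tautological bundle, so $f^*TX = \Sym^2 U$ and $\deg U = d$.
On $\Gr$, define $U$ in the same way and let $U'$ be the pullback of the quotient bundle, so $f^*TX = U \otimes U'$ and $\deg U = \deg U' = d$.
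On $\OG$, let $U''$ be the pullback of the dual tautological bundle, so $f^*TX = \Lambda^2 U''$ and $\deg U'' = 2\lfloor d/2 \rfloor$.

The flags in (G1) give complete flags in the fibers of these bundles at $p_1, p_2, p_3$.
We make them into filtrations by giving the $a$-th vector of a dual adapted basis the $a$-th smallest of the following weights:
\[
U \colon w(\lambda), w(\mu), -w(\nu);
\qquad
U' \colon w'(\lambda), w'(\mu), -w'(\nu);
\qquad
U'' \colon w'(\lambda), w'(\mu), -w'(\kappa).
\]
Since the sums in Lemma~\ref{lemma:weights} are nonzero, negating the weights replaces a shape by its complement.
So by that lemma and (G1), the tangent space to the $i$-th Schubert cell is $F_i^0$ in each case.
The three numbers in Proposition~\ref{prop:criterion} are therefore $h(\Sym^2 U)$, $h(U \otimes U')$, and $h(\Lambda^2 U'')$.

Next we check that these filtered bundles are general.
Let $\mathfrak{p}_f \subset \mathfrak{g} \otimes \mathcal{O}$ be the bundle of stabilizer subalgebras along $f$, so that the quotient is $f^*TX$.
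Its Levi quotient $\mathfrak{l}_f$ is $\End U$, $\End U \oplus \End U'$, or $\End U''$, where we take $G = \GL_{2n+2}$ for $\Gr$.
The Kodaira--Spencer map is the composite
\[
H^0(f^*TX) \to H^1(\mathfrak{p}_f) \to H^1(\mathfrak{l}_f),
\]
which is onto because $H^1(\mathfrak{g} \otimes \mathcal{O}) = 0$.
Near a general $f$, the splitting types are constant, so this map is zero and $H^1(\mathfrak{l}_f) = 0$.
Moreover, multiplying $g_i$ by elements of the stabilizer of $f(p_i)$ produces all filtrations with the given weights, independently for each $i$.

Now apply Corollary~\ref{cor:twice}.
The pair $(U,U')$ satisfies its hypotheses with $j = 1$.
The pair $(U,U'')$ satisfies them with $j = 1$ if $d$ is even and $j = 0$ if $d$ is odd.
Hence
\[
2\, h(\Sym^2 U) = h(U \otimes U') = 2\, h(\Lambda^2 U''),
\]
and the three numbers vanish together.
\end{proof}

\begin{ex}
Let $n = 2$ and set the equivariant parameters to zero.
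On $\LG(2,4)$ and $\Gr(2,6)$, we have
\[
\sigma_2 \star \sigma_2 = q \sigma_1,
\qquad\qquad
\sigma_{31} \star \sigma_{31} = \sigma_{44} + q \sigma_2 + q \sigma_{11}.
\]
The only double on the right is $(2)$, which is the double of $(1)$.
\end{ex}

\begin{remark}
Nonequivariantly, a relation between the Gromov--Witten invariants of $\LG$ and $\OG$ was found by Kresch and Tamvakis~\cite{KT04}.
For $d = 0$, the equivariant coefficients of types $B$ and $C$ are compared in~\cite{RYY19}.
The point of Theorem~\ref{thm:doubling} is the middle term.
\end{remark}

\subsection{Saturation and eigenvalues}

Write $L_{\lambda\mu}^{\nu} = N_{\lambda\mu}^{\nu,0}(\LG)$ for the structure coefficients of the factorial Schur $Q$-functions, and $C_{\alpha\beta}^{\gamma}$ for those of the factorial Schur functions in $n$ variables.
If $\abs{\lambda} + \abs{\mu} = \abs{\nu}$, then $L_{\lambda\mu}^{\nu}$ is $f_{\lambda\mu}^{\nu}$ times a power of two~\cite{Pra91}, so Theorem~\ref{thm:doubling} contains~\eqref{eq:intro}.

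\begin{cor}
\label{cor:saturation}
For strict partitions $\lambda, \mu, \nu \subseteq \rho_n$, the following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $L_{\lambda\mu}^{\nu} \neq 0$;
\item $C_{k\dbl{\lambda},k\dbl{\mu}}^{k\dbl{\nu}} \neq 0$ for some (equivalently, every) integer $k \geq 1$;
\item $\lambda, \mu \subseteq \nu$, and there are $n \times n$ Hermitian matrices $A, B, C$ with spectra $\dbl{\lambda}, \dbl{\mu}, \dbl{\nu}$ such that $A + B - C$ is positive semidefinite.
\end{enumerate}
These conditions can be decided deterministically in time polynomial in $n$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:doubling}, (i) is the case $k = 1$ of (ii).
By~\cite{ARY13}, the nonvanishing of $C_{k\alpha,k\beta}^{k\gamma}$ does not depend on $k$, and it is equivalent to $\alpha, \beta \subseteq \gamma$ together with the existence of Hermitian matrices $A + B \geq C$ with spectra $\alpha, \beta, \gamma$.
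By~\cite{ARY19}, it can be decided in polynomial time.
\end{proof}

\begin{ex}
We can also read off the support of the Schur expansion of $P_{\lambda}$.
If $\alpha$ has at most $m$ rows, then $P_{\rho_m + \alpha} = P_{\rho_m} s_{\alpha}$ in $m$ variables~\cite[III.8]{Mac95}, so the coefficient of $s_{\alpha}$ in $P_{\lambda}$ is $f_{\rho_m,\lambda}^{\rho_m+\alpha}$.
Removing $\dbl{\rho_m}$ from the double of $\rho_m + \alpha$ leaves disconnected copies of $\alpha$ and its conjugate $\alpha'$.
Hence $s_{\alpha}$ occurs in $P_{\lambda}$ if and only if $s_{\dbl{\lambda}}$ occurs in $s_{\alpha} s_{\alpha'}$.
\end{ex}

The next result is the Lagrangian analog of~\cite{AW98,Bel08}.

\begin{cor}
\label{cor:unitary}
Suppose $\abs{\lambda} + \abs{\mu} = \abs{\nu} + d(n+1)$, and let $\zeta = \exp(2\pi\sqrt{-1}/(n+2))$.
The Gromov--Witten invariant $N_{\lambda\mu}^{\nu,d}(\LG)$ is nonzero if and only if there are $A, B \in \mathrm{U}(n)$ such that $A$, $B$, $AB$ have eigenvalues
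\[
\bigl( \zeta^{\dbl{\lambda}_a} \bigr)_{a=1}^n, \qquad \bigl( \zeta^{\dbl{\mu}_a} \bigr)_{a=1}^n, \qquad \bigl( \zeta^{\dbl{\nu}_a + d} \bigr)_{a=1}^n.
\]
\end{cor}

\begin{proof}
Let $U$ and $U'$ be as in the proof of Theorem~\ref{thm:doubling}.
By that proof and Proposition~\ref{prop:product}, the invariant is nonzero exactly when $\chi(W \otimes U') \leq 0$ for all $W \subseteq U$.
Let $I_i \subseteq \{1, \dotsc, n\}$ record which of the weights of $U$ at $p_i$, in increasing order, are weights of $W$.
By Lemma~\ref{lemma:weights}(ii),
\[
\chi(W \otimes U') = (n+2) \deg W - \sum_{a \in I_1} \dbl{\lambda}_a - \sum_{a \in I_2} \dbl{\mu}_a + \sum_{a \in I_3} (\dbl{\nu}_{n+1-a} + d).
\]
This is $n+2$ times the parabolic degree of $W$ for the parabolic weights
\[
\frac{-\dbl{\lambda}_a}{n+2}, \qquad \frac{-\dbl{\mu}_a}{n+2}, \qquad \frac{\dbl{\nu}_{n+1-a} + d}{n+2}.
\]
At each point these weights differ by less than $1$, and $U$ has parabolic degree zero.
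So the condition says that $U$ is semistable.
Semistability is open, so the general parabolic bundle with these data is semistable as soon as one is.
By the Mehta--Seshadri theorem~\cite{MS80} (see~\cite{AW98,Bel01} for $\PP^1$), there is one exactly when there are three unitary matrices with product $1$ whose eigenvalues are $\exp(2\pi\sqrt{-1}\,\cdot)$ of these weights.
Take $B$ and $A$ to be the inverses of the second and first; then $AB$ is conjugate to the third.
\end{proof}

For the deformed product on the other symplectic and odd orthogonal Grassmannians, Belkale and Kumar~\cite{BK10} reduce nonvanishing to the Lagrangian case, so~\eqref{eq:intro} applies there too.
We do not treat the ordinary cup product on those spaces.

\begin{problem}
Find an analog of Theorem~\ref{thm:doubling} for nonmaximal isotropic Grassmannians.
\end{problem}

\section{Shifted edge labeled tableaux}
\label{sec:tableaux}

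We now show that the tableau rule proposed in~\cite{RYY19} is incorrect.
The true coefficients factor when long rows are placed on top of the skew shape, and we show that the tableau counts do not.

\subsection{The conjecture}

Define polynomials in $\mathbf{x} = (x_1, \dotsc, x_m)$, for $m$ large, by $\mathcal{P}_{\emptyset} = 1$ and
\begin{equation}
\label{eq:recursion}
\mathcal{P}_{(N,\lambda)}(\mathbf{x}) = \sum_{i=1}^m x_i (x_i - 1)^{N-1} \prod_{j \neq i} \frac{x_i + x_j}{x_i - x_j} \cdot \mathcal{P}_{\lambda}(\mathbf{x} \setminus x_i) \qquad (N > \lambda_1).
\end{equation}
These are Ivanov's factorial $P$-functions~\cite{Iva05} with parameters $(0,1,1,\ldots)$.
They are a basis of the ring spanned by the Schur $P$-functions, and those with $\lambda_1 \leq r$ span the elements of degree at most $r$ in each variable.
Write $\mathcal{P}_{\lambda} \mathcal{P}_{\mu} = \sum_{\nu} a_{\lambda\mu}^{\nu} \mathcal{P}_{\nu}$.
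By~\cite{Ike07}, the $a_{\lambda\mu}^{\nu}$ are the normalized structure coefficients of the Anderson--Fulton ring, denoted $\mathfrak{d}_{\lambda,\mu}^{\nu}$ in~\cite{RYY19,Rob21}.

A \defn{shifted edge labeled tableau} of shape $\nu/\lambda$ places one number in each box of $\nu/\lambda$ and a set of numbers on the lower edge of each diagonal box of $\nu$.
Each of $1, \dotsc, r$ is used once, rows and columns increase, and an edge label exceeds the entries above it.
Slides are the usual shifted jeu de taquin slides, with one addition.
Suppose the hole is in a diagonal box whose smallest edge label is $x$, and the entry to its right is absent or larger than $x$.
Then $x$ moves into the box and the slide ends.
To \defn{rectify}, we always slide into the southmost inner corner.

Let $S_{\mu}$ be the standard tableau of shape $\mu$ filled row by row, and let $t_{\lambda\mu}^{\nu}$ count the shifted edge labeled tableaux of shape $\nu/\lambda$ that rectify to $S_{\mu}$.

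\begin{conj}[{\cite[Conj.~10.1]{RYY19}}]
\label{conj:RYY}
We have $a_{\lambda\mu}^{\nu} = t_{\lambda\mu}^{\nu}$ for all strict partitions $\lambda, \mu, \nu$.
\end{conj}

\begin{lemma}
\label{lemma:factor}
Let $\bN$ be a subsequence of $(45,30,15)$, and let $\bk$ be a sequence of the same length with entries in $[0,10]$.
If $\lambda_1 \leq 3$ and $\mu_1, \nu_1 \leq 10$, then
\[
a_{(\bN,\lambda),\mu}^{(\bN+\bk,\nu)} = \sum_{\kappa} a_{\bN,\mu}^{(\bN+\bk,\kappa)} \, a_{\lambda\kappa}^{\nu},
\]
where the sum is over strict partitions with $\kappa_1 \leq 10$.
\end{lemma}

\begin{proof}
Expand $\mathcal{P}_{\mu}(\mathbf{x}) = \sum_{k,\kappa} b_{\mu\kappa}^k (x_i-1)^k \mathcal{P}_{\kappa}(\mathbf{x} \setminus x_i)$, where $\kappa_1 \leq \mu_1$, and multiply the $i$-th term of~\eqref{eq:recursion} by this expansion.
For any $\lambda$ and any $N > \lambda_1 + \mu_1$, we get
\[
\mathcal{P}_{(N,\lambda)} \mathcal{P}_{\mu} = \sum_{k,\kappa,\nu} b_{\mu\kappa}^k \, a_{\lambda\kappa}^{\nu} \, \mathcal{P}_{(N+k,\nu)},
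\]
since $\nu_1 \leq \lambda_1 + \kappa_1 < N$.
Apply this once for each part of $\bN$.
The left side of the lemma becomes $\sum_{\kappa} B_{\kappa} a_{\lambda\kappa}^{\nu}$ with $B_{\kappa}$ independent of $\lambda$ and $\nu$.
Taking $\lambda = \emptyset$ identifies $B_{\kappa}$.
\end{proof}

\subsection{Reversing the rectification}

Consider a standard tableau of shape $\kappa/\gamma$ without edge labels.
A \defn{move} creates a hole, either by adding a box to $\kappa$ or by erasing the entry of a diagonal box, and then performs an ordinary reverse slide.
The box where the hole stops joins $\gamma$, and we say the move \defn{vacates} it.
We identify tableaux whose entries have the same relative order.

\begin{lemma}
\label{lemma:moves}
The shifted edge labeled tableaux of shape $\nu/\lambda$ that rectify to a standard tableau $U$ are in bijection with the sequences of moves that start from $U$, vacate the boxes of $\lambda$ row by row, and end with outer shape $\nu$.
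\end{lemma}

\begin{proof}
Put each erased entry on the edge below its box.
Moves can only decrease the entry of a given box, so the entry of a diagonal box is always smaller than the labels on its edge.
It follows that each move is undone by a slide.
Conversely, each slide is undone by a move.
\end{proof}

Let $\Phi(U)$ be the number of shifted edge labeled tableaux of shape $\rho_4/(3,2)$ that rectify to $U$.
If $U$ has shape $\kappa$, put $\varepsilon(U) = \Phi(U) - \Phi(S_{\kappa})$.
Both vanish unless $\kappa \subseteq \rho_4$.
We write a tableau as the list of its rows.

\begin{lemma}
\label{lemma:table}
We have $\varepsilon(U) = 0$ if $U$ has at most six boxes, and
\[
\varepsilon(1245/367) = 1, \quad \varepsilon(1246/357) = 2, \quad \varepsilon(1235/46/7) = 0, \quad \varepsilon(1245/36/7) = -1.
\]
\end{lemma}

\begin{proof}
With fewer than five boxes $\Phi$ is zero.
With five boxes there are no edge labels, and $\Phi$ depends only on the shape by~\cite{Wor84,Sag87}.
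For the other cases, we count the sequences of five moves in Lemma~\ref{lemma:moves}.
Let $G_j$ be the number of ways to finish from a tableau reached after $j$ moves, so $G_0 = \Phi$.
We encode a tableau by the word listing the rows of its entries in increasing order, omitting the boxes $(1,1)$ and $(1,2)$.

Trying the last two moves, which vacate $(2,2)$ and $(2,3)$, gives the following values for a word $w$ and its extensions $w3$ and $w34$.
All other values of $G_3$ are zero.
\[
\begin{array}{c|ccccccc}
w & 12232 & 21232 & 22132 & 22312 & 12223 & 21223 & 22123 \\ \hline
G_3(w) & 1 & 1 & 0 & 0 & 1 & 0 & 0 \\
G_3(w3) & 4 & 3 & 0 & 0 & 4 & 2 & 2 \\
G_3(w34) & 6 & 5 & 2 & 2 & 6 & 4 & 4
\end{array}
\]
We obtain $G_2$ by summing $G_3$ over the moves that vacate $(1,3)$.
For example, $G_2(211232) = G_3(22132) + G_3(221233) = 2$.

Let $Dw$ be the list of results of the second move applied to $w$, keeping the outer shape inside $\rho_4$.
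The first move has the same results, together with $w$ itself, which comes from erasing the entry in $(1,1)$.
Hence
\[
G_1(w) = \sum_{y \in Dw} G_2(y), \qquad\qquad G_0(w) = G_1(w) + \sum_{y \in Dw} G_1(y).
\]
Table~\ref{table:moves} carries out this recursion.
The values of $G_2$ on words that occur only in its second column are
\[
G_2(212132) = 2, \quad G_2(212312) = 3, \quad G_2(2123123) = 5, \quad G_2(1221323) = G_2(1223123) = 6,
\]
and zero for the rest.

The first block of the table covers the shapes $(4,2)$ and $(3,2,1)$, on each of which $G_0$ is constant.
The words of $S_{43}$ and $S_{421}$ are $11222$ and $11223$.
The words of the four tableaux in the statement are $21122$, $21212$, $12123$, and $21123$.
\end{proof}

\begin{table}
\[
\begin{array}{llccc}
\toprule
w & Dw & G_2 & G_1 & G_0 \\
\midrule
1122 & 2112,\ 21122,\ 21123 & 0 & 0 & 6 \\
1212 & 2112,\ 21212,\ 21213 & 0 & 0 & 6 \\
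1221 & 2121,\ 11222,\ 21231 & 0 & 1 & 6 \\
2112 & 2112,\ 12212,\ 12213 & 0 & 1 & 6 \\
2121 & 2121,\ 12122,\ 12231 & 0 & 1 & 6 \\
1223 & 2123,\ 2123,\ 11223 & 0 & 0 & 0 \\
2123 & 2123,\ 1223,\ 12123 & 0 & 0 & 0 \\
\midrule
11222 & 21122,\ 211232 & 0 & 2 & 12 \\
12122 & 21122,\ 212132 & 0 & 2 & \\
12212 & 21212,\ 212312 & 0 & 3 & \\
21122 & 21122,\ 122132 & 0 & 4 & 13 \\
21212 & 21212,\ 122312 & 0 & 4 & 14 \\
11223 & 21123,\ 21123,\ 211223 & 0 & 0 & 12 \\
12123 & 21123,\ 21213,\ 212123 & 0 & 0 & 12 \\
12213 & 21213,\ 21231,\ 112223 & 1 & 1 & \\
21123 & 21123,\ 12213,\ 122123 & 0 & 1 & 11 \\
21213 & 21213,\ 12231,\ 121223 & 0 & 1 & \\
12231 & 21231,\ 21231,\ 112232 & 1 & 2 & \\
21231 & 21231,\ 12231,\ 121232 & 1 & 2 & \\
\midrule
211232 & 211232,\ 122132,\ 1221233 & 2 & 6 & \\
122132 & 212132,\ 212312,\ 1122233 & 4 & 5 & \\
122312 & 212312,\ 212312,\ 1122323 & 4 & 6 & \\
211223 & 211223,\ 122132,\ 1221323 & 0 & 10 & \\
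212123 & 212123,\ 122312,\ 1223123 & 0 & 10 & \\
122123 & 212123,\ 212312,\ 2123123 & 0 & 8 & \\
\bottomrule
\end{array}
\]
\caption{The recursion in the proof of Lemma~\ref{lemma:table}. Blank entries are not needed.}
\label{table:moves}
\end{table}

\subsection{Failure of the rule}

Lemma~\ref{lemma:table} does not yet contradict Conjecture~\ref{conj:RYY}, which concerns only the targets $S_{\mu}$.
The discrepancy becomes visible to those targets after passing through a row that has no boxes but absorbs one edge label.

\begin{thm}
\label{thm:false}
Conjecture~\ref{conj:RYY} is false.
\end{thm}

\begin{proof}
Assume the conjecture.
Let $(\mu, \bN, \bk)$ be either
\begin{equation}
\label{eq:choices}
\bigl( (10,3,2),\ (30),\ (7) \bigr)
\qquad \text{or} \qquad
\bigl( (10,9,3,2),\ (45,30),\ (8,8) \bigr).
\end{equation}
Consider the sequences of moves from $S_{\mu}$ that vacate $\bN$ row by row and end with an outer shape that begins with $\bN + \bk$.
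The rows below $\bN$ then form a tableau $V$ of straight shape, with at most $\abs{\mu} - \abs{\bk} = 8$ boxes.
Let $m(V)$ be the number of sequences that give $V$.
Further moves that vacate boxes below $\bN$ involve only $V$.
So Lemma~\ref{lemma:moves} gives
\[
t_{(\bN,3,2),\mu}^{(\bN+\bk,\rho_4)} = \sum_V m(V) \Phi(V),
\qquad
t_{\bN,\mu}^{(\bN+\bk,\kappa)} = \sum_{V \text{ of shape } \kappa} m(V),
\qquad
t_{32,\kappa}^{\rho_4} = \Phi(S_{\kappa}),
\]
and Lemma~\ref{lemma:factor} becomes
\begin{equation}
\label{eq:first}
\sum_V m(V) \varepsilon(V) = 0.
\end{equation}

Now repeat this with $(\bN,15)$ and $(\bk,0)$ in place of $\bN$ and $\bk$.
Let $r(V,U)$ be the number of sequences of moves from $V$ that vacate a first row of length $15$, leave no entries in that row, and leave $U$ below it.
We obtain
\begin{equation}
\label{eq:second}
\sum_{V,U} m(V) \, r(V,U) \, \varepsilon(U) = 0.
\end{equation}
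If $U$ and $V$ have the same size, then nothing is erased and $r(V,U) = \delta_{UV}$.
Subtracting~\eqref{eq:first} from~\eqref{eq:second} and using the first part of Lemma~\ref{lemma:table}, we find
\begin{equation}
\label{eq:third}
\sum_{\abs{V} = 8} m(V) \Psi(V) = 0,
\qquad \text{where} \quad
\Psi(V) = \sum_{\abs{U} = 7} r(V,U) \varepsilon(U).
\end{equation}

For $\abs{V} = 8$, the number $m(V)$ counts ordinary tableaux that rectify to $S_{\mu}$ and have $V$ below $\bN$.
Write $\mu = (\beta,3,2)$.
Entries never move down during rectification, so the five largest entries of such a tableau lie in $V$.
They rectify to $S_{32}$, and the other entries rectify to $S_{\beta}$.
These conditions are also sufficient: the five largest entries stay in the first ten columns, so they end up below $\beta$.

For $\gamma \in \{(3), (2,1)\}$, let $\mcV_{\gamma}$ be the set of $V$ whose three smallest entries have shape $\gamma$ and whose five largest entries rectify to $S_{32}$.
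By the last paragraph and~\cite{Wor84,Sag87}, $m(V)$ vanishes outside of these two sets, and on $\mcV_{\gamma}$ it is the coefficient of $Q_{\beta}$ in $Q_{\gamma} \prod_i Q_{k_i}$.
For the first choice in~\eqref{eq:choices}, this coefficient is positive for $\gamma = (3)$ and zero for $\gamma = (2,1)$.
For the second choice, it is positive for $\gamma = (2,1)$, by the Pieri rule applied to $(2,1) \subset (9,2) \subset (10,9)$.
So the two instances of~\eqref{eq:third} together give
\begin{equation}
\label{eq:fourth}
\sum_{V \in \mcV_{21}} \Psi(V) = 0.
\end{equation}

Since $P_{21} P_{32} = P_{53} + P_{521} + P_{431}$, the set $\mcV_{21}$ has three elements, which are listed below.
Only the $U$ of shape $\kappa \in \{(4,3), (4,2,1)\}$ contribute to $\Psi$.
For these, $r(V,U)$ counts the tableaux of shape $(15,\kappa)/(15)$ that have one edge label, have $U$ in their boxes, and rectify to $V$.
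A label under the box $(j,j)$ must be absorbed during the slide into $(1,j)$, after which $j - 1 \leq 3$ ordinary slides remain.
Undoing these slides in all possible ways gives exactly seven tableaux:
\[
\begin{array}{llllr}
\toprule
V & \text{rows } 2, 3, \ldots & \text{edge label} & U & \varepsilon(U) \\
\midrule
12456/378 & 1256/478 & 3 \text{ under } (2,2) & 1245/367 & 1 \\
 & 1256/378 & 4 \text{ under } (3,3) & 1245/367 & 1 \\
12456/37/8 & 1256/47/8 & 3 \text{ under } (2,2) & 1245/36/7 & -1 \\
 & 1256/37/8 & 4 \text{ under } (3,3) & 1245/36/7 & -1 \\
1246/357/8 & 1246/57/8 & 3 \text{ under } (2,2) & 1235/46/7 & 0 \\
 & 1246/37/8 & 5 \text{ under } (3,3) & 1245/36/7 & -1 \\
 & 1246/357 & 8 \text{ under } (3,3) & 1246/357 & 2 \\
\bottomrule
\end{array}
\]
The last column sums to $1$, which contradicts~\eqref{eq:fourth}.
\end{proof}

\begin{remark}
The proof uses Conjecture~\ref{conj:RYY} only for the finitely many triples that occur in four instances of Lemma~\ref{lemma:factor}.
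It shows that the conjecture fails for at least one of them, but it does not single one out, and we have not tried to make the shapes small.
\end{remark}

\begin{problem}
Modify the slides so that the number of shifted edge labeled tableaux rectifying to $U$ is $a_{\lambda\mu}^{\nu}$ for every standard tableau $U$ of shape $\mu$.
Then use such a rule to give a combinatorial proof of~\eqref{eq:intro}.
\end{problem}

\end{document}
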